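\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\ac}{\sigma_{\mathrm{ac}}}
\newcommand{\tth}{\tilde\theta}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{coro}[lemma]{Corollary}
\newtheorem{defi}[lemma]{Definition}
\newtheorem*{conj}{Kotani-Last Conjecture}

\numberwithin{equation}{section}

\begin{document}

\title[H\"older Sampling Functions over IET's]{Schr\"odinger Operators over Interval Exchange Transformations: Absolutely Continuous Spectrum Forces Quasi-Periodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Ergodic Schr\"odinger operators, absolutely continuous spectrum, Kotani-Last conjecture, interval exchange transformations}
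\subjclass[2020]{Primary 47B36; Secondary 37B05, 37E05, 81Q10}

\begin{abstract}
We study discrete Schr\"odinger operators whose potentials are obtained by evaluating a H\"older function along the orbits of an interval exchange transformation that satisfies the Keane condition. If the H\"older exponent exceeds $(3-\sqrt5)/2\approx0.382$, we prove that absolutely continuous spectrum can occur only when the potentials are quasi-periodic, with at most two frequencies. Nothing further is assumed about the permutation or the lengths. In particular, over a topologically weakly mixing interval exchange, every non-constant sampling function of this regularity yields purely singular spectrum. Chaika, Damanik and Kr\"uger had proved this for Lipschitz functions and measure theoretically weakly mixing transformations.
\end{abstract}

\maketitle

\section{Introduction}\label{s.int}

Let $T$ be an interval exchange transformation of $[0,1)$ and let $f:[0,1)\to\R$ be bounded. Each $x\in[0,1)$ determines a potential $V_x(n)=f(T^nx)$ and a self-adjoint operator on $\ell^2(\Z)$,
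\begin{equation}\label{f.oper}
[H_xu](n)=u(n+1)+u(n-1)+V_x(n)u(n).
\end{equation}
We ask when the absolutely continuous spectrum $\ac(H_x)$ can be non-empty. There is one evident way for this to happen. If $f$ factors through a translation of a torus, then the potentials are quasi-periodic, and many such potentials have absolutely continuous spectrum. It was long expected that no ergodic family behaves in an essentially different way.

\begin{conj}
An ergodic family of Schr\"odinger operators with absolutely continuous spectrum has almost periodic potentials.
\end{conj}

Avila \cite{av} disproved the conjecture by slowly deforming periodic potentials, and his examples can be taken to be weakly mixing. Other counterexamples, for Jacobi matrices and for continuum operators, appear in \cite{vy,dy}. A positive result must therefore use specific features of the dynamics.

For interval exchange transformations, the closest earlier work is that of Chaika, Damanik and Kr\"uger \cite{cdk}. Applying Kotani theory in the spirit of \cite{dk}, they showed under the Keane condition that a continuous $f$ can produce absolutely continuous spectrum only if all the functions $f\circ T^n$ are continuous. For permutations of Type~W, they deduced that $f$ must be constant. For an arbitrary permutation, they reached this conclusion when $T$ is weakly mixing and $f$ is Lipschitz \cite[Theorem~1.1]{cdk}, and they asked whether the Lipschitz condition is needed. We know of no published weakening of it. (For sampling functions that are constant on the exchanged intervals, see \cite{cgo}.)

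The argument of \cite{cdk} rests on the observation that $f\circ T^n$ is a continuous rearrangement of $O(n)$ pieces of $f$, so that it has the same Lipschitz constant as $f$. For an $\alpha$-H\"older function, this reasoning loses a factor $n^{1-\alpha}$. Our main result shows that, well below the Lipschitz class, the Kotani-Last conjecture itself holds for interval exchange transformations. We write $\T=\R/\Z$ and
$$
\alpha_*=\frac{3-\sqrt5}{2}=0.3819\ldots
$$

\begin{theorem}\label{t.main}
Let $T$ be an interval exchange transformation satisfying the Keane condition, and let $f$ be $\alpha$-H\"older with $\alpha>\alpha_*$. If $\ac(H_x)\neq\emptyset$ for some $x$, then there are an integer $0\le k\le1/\alpha$, a vector $\nu\in\T^k$, and continuous maps $\phi:[0,1)\to\T^k$ and $F:\T^k\to\R$ such that
$$
\phi\circ T=\phi+\nu,\qquad f=F\circ\phi.
$$
Thus all the potentials are quasi-periodic with at most two frequencies, and with at most one if $\alpha>1/2$.
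\end{theorem}

As in \cite{cdk}, we call $T$ topologically weakly mixing if it has no non-constant continuous eigenfunction. This follows from weak mixing with respect to any invariant probability measure.

\begin{coro}\label{c.wm}
Let $T$ satisfy the Keane condition and be topologically weakly mixing. If $f$ is non-constant and $\alpha$-H\"older with $\alpha>\alpha_*$, then $\ac(H_x)=\emptyset$ for every $x$.
\end{coro}

Under a Diophantine condition on $T$, a small part of the proof already allows lower exponents.

\begin{theorem}\label{t.dioph}
Let $T$ satisfy the Keane condition. Suppose that there are $c>0$ and $\gamma\ge1$ such that, for each $n$, every interval in the partition of $[0,1)$ by itineraries of length $n$ has length at least $cn^{-\gamma}$. Then Theorem~\ref{t.main} and Corollary~\ref{c.wm} hold for $T$ with $\alpha>1-1/\gamma$ in place of $\alpha>\alpha_*$.
\end{theorem}

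\noindent\textit{Remarks.} (i) Corollary~\ref{c.wm} weakens both the regularity and the mixing hypothesis of \cite[Theorem~1.1]{cdk}. No assumption of unique ergodicity or of Diophantine type is made in it or in Theorem~\ref{t.main}.
\\[1mm]
(ii) Transformations of Roth type have full measure \cite{mmy} and satisfy the hypothesis of Theorem~\ref{t.dioph} for every $\gamma>1$; see \cite{kim}. For them, every H\"older exponent is admissible.
\\[1mm]
(iii) Interval exchanges can generate potentials with two frequencies. Arnoux \cite{ar} constructed a continuous semi-conjugacy from the Arnoux-Yoccoz map onto a translation of $\T^2$.
\\[1mm]
(iv) We expect that $\alpha_*$ cannot be lowered, for a reason given at the end of the paper, but we do not prove this. Our results also make no claim about sampling functions that are merely continuous.

\smallskip

The difficulty in the proof comes from long stretches on which an orbit is nearly periodic. Two such stretches with different periods may produce potentials that agree for a while and then drift apart. Sliding of this kind is what destroys almost periodicity in \cite{av}. We show that any such drift creates a circle-valued function on the hull, and that these functions impose arithmetic constraints on the periods which rule out the drift when $(1-\alpha)^2<\alpha$. Several classical ideas enter: returns to thin towers, as in Katok \cite{kat}; the bounded branching of the graphs of words, as in Boshernitzan \cite{bo}; Schwartzman's asymptotic cycles \cite{sch}; and the integer vectors of Veech's criterion for eigenvalues \cite{v}.

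Section~\ref{s.hull} reduces the theorems to a problem in topological dynamics. Section~\ref{s.runs} describes the periodic stretches of an orbit, and Section~\ref{s.circ} constructs the circle-valued functions. The main estimates are in Section~\ref{s.per}, where all potentials are compared with a single periodic sequence. The proofs are completed in Section~\ref{s.end}.

\section{Absolutely Continuous Spectrum and the Hull}\label{s.hull}

Let $T$ exchange $r\ge2$ half-open intervals $I_1,\dots,I_r$. The Keane condition says that if $a$ is one of the $r-1$ interior endpoints of these intervals, then no $T^na$ with $n\ge1$ is such an endpoint. It implies that $T$ has no periodic points and that every orbit enters any given subinterval within a bounded time \cite{ke}. The operators enter our proof only through the following result.

\begin{theorem}[{\cite[Theorem~5.2]{cdk}}]\label{t.cdk}
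If $T$ satisfies the Keane condition, $f$ is continuous, and $f\circ T^n$ is discontinuous for some $n\ge1$, then $\ac(H_x)=\emptyset$ for every $x$.
\end{theorem}

The same holds for $n\le-1$, because $T^{-1}$ satisfies the Keane condition and generates the reflected potentials. We may therefore assume from now on that
\begin{equation}\label{f.cont}
f \text{ is $\alpha$-H\"older, and } f\circ T^n \text{ is continuous for every } n\in\Z .
\end{equation}
Decreasing $\alpha$ if necessary, we assume $\alpha\le1/2$ until the last step of the proof, and we put $\beta=1-\alpha$. (For $\alpha>1/2$, Theorem~\ref{t.dioph} is contained in Theorem~\ref{t.main}.)

Each $f\circ T^n$ is continuous and piecewise $\alpha$-H\"older, hence $\alpha$-H\"older. Thus $x\mapsto V_x$ extends to a continuous map $\pi:[0,1]\to\R^\Z$. The \emph{hull} $X=\pi([0,1])$ is compact, the shift $S$ is a minimal homeomorphism of $X$, and $\pi\circ T=S\circ\pi$ on $[0,1)$. Put
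$$
\rho(n)=\sup_x|f(T^nx)-f(x)| .
$$
This function is even and subadditive. The potentials are almost periodic if $\Z$ is totally bounded for the pseudo-metric $\rho(n-n')$, and this is what we will prove.

We write $A\lesssim B$ or $A=O(B)$ if $|A|\le CB$, where $C$ depends only on $T$, $f$, $\alpha$ and choices that are made once and for all. The letter $c$ denotes small positive constants of the same kind. A \emph{time interval} is an interval of integers, and $|W|$ is its cardinality. A \emph{window} of a sequence is its restriction to a time interval. Two windows of equal length are \emph{$\varepsilon$-close} if, after a translation, they differ by at most $\varepsilon$ at each site.

\section{Runs and Local Periods of Interval Exchange Transformations}\label{s.runs}

The itinerary of $x$ records, for each $k\in\Z$, which $I_i$ contains $T^kx$. Given a time interval $W$ that contains $0$ or ends at $-1$, the points with a prescribed itinerary on $W$ form an interval, which we call a \emph{cell}. Each $T^k$ with $k\in W$ translates it.

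There are at most $rn$ words of length $n$ in the itineraries. At most $r-1$ of them are \emph{special}, that is, can be followed by more than one letter. Let $G_n$ be the graph whose vertices and edges are the words of length $n$ and $n+1$. It is strongly connected by minimality. Away from special vertices an orbit has no choice of direction, so we have the following.

\begin{itemize}
\item[(G)] A simple path or simple cycle in $G_n$ has length at most $rn$. It is traced by at most $r$ orbit segments, each of which ends in the cell where the next one begins. Moreover, there are $O(1)$ orbit segments of length $O(n)$ that together visit every vertex.
\end{itemize}

\begin{defi}
A \emph{run} of $x$ is a time interval $W$ on which the itinerary of $x$ has least period $j\le|W|/16$. We call $j$ its \emph{period}. The repeated word of length $j$, up to cyclic permutation, is its \emph{root}. For $n\ge16$, let $p(n)$ be the smallest period of a run of length $n$, and let $p(n)=\lfloor n/16\rfloor$ if no point has such a run.
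\end{defi}

The function $p$ is non-decreasing and $p(n)\le n/16$. Since $T$ has no periodic points, each word is repeated consecutively only boundedly often, so $p(n)\to\infty$. If a word has least period $j$, then the first $j$ iterates of its cell are disjoint. Hence
\begin{equation}\label{f.cell}
\text{the cell of a word of length $n$ has length at most } 1/p(n).
\end{equation}

\begin{defi}
An interval $I$ is \emph{$n$-thin} if the sets $T^iI$, $0\le i\le n/16$, are pairwise disjoint. An integer $1\le j\le rn$ is a \emph{local period of scale $n$} for $x$, based at time $k_0$, if the open interval between $T^{k_0}x$ and $T^{k_0+j}x$ is $n$-thin.
\end{defi}

\begin{lemma}\label{l.thin}
If $x,x'$ are the endpoints of an $n$-thin interval, then $|V_x(k)-V_{x'}(k)|\lesssim n^{-\alpha}$ for $|k|\lesssim n$. In particular, a local period $j$ of scale $n$ based at $k_0$ satisfies
\begin{equation}\label{f.defect}
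|V_x(k+j)-V_x(k)|\lesssim n^{-\alpha}\qquad\text{for } |k-k_0|\lesssim n .
\end{equation}
\end{lemma}

\begin{proof}
The interval has length at most $16/n$. A given point lies in at most one of any $n/16$ consecutive iterates of it. So for $|k|\lesssim n$, the discontinuities cut it into $O(1)$ pieces, each translated by $T^k$. The function $f\circ T^k$ varies by $O(n^{-\alpha})$ on each piece, and it has no jumps by \eqref{f.cont}.
\end{proof}

\begin{lemma}\label{l.run}
{\rm (a)} If $W$ is a run of $x$ with period $j$, then $j$ is a local period of scale $|W|$ based at $\min W$. Moreover, for $k,k'\in W$ with $k\equiv k'\pmod j$,
\begin{equation}\label{f.strong}
|T^kx-T^{k'}x|\le16/j,\qquad |V_x(k)-V_x(k')|\lesssim j^{-\alpha}.
\end{equation}

{\rm (b)} A time interval of length $(r+1)n$ contains a run of length $n$, or the base of a local period $j>n/16$ of scale $n$. In either case it contains the base of a local period $j\ge p(n)$ of scale $n$.
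\end{lemma}

\begin{proof}
(a) Let $W=[0,n)$, and let $I$ be the open interval between $x$ and $T^jx=x+\tau$. All points of $I$ have the itinerary of $x$ on $[0,n-j)$. If $T^iI$ meets $I$ for some $0<i\le n/16$, then $i$ is a period of this word. The theorem of Fine and Wilf \cite{fw} says that a word of length at least $i+j$ with periods $i$ and $j$ has period $\gcd(i,j)$. So $j$ divides $i$. But then $T^iI=I+(i/j)\tau$, which is disjoint from $I$. Thus $I$ is $n$-thin and $|\tau|\le16/n$. Since $T^{k+j}x-T^kx=\tau$ whenever $k,k+j\in W$, we obtain \eqref{f.strong}.

(b) Two of the $rn+1$ subwords of length $n$ coincide. If this word has a period at most $n/16$, we have found a run. Otherwise its cell is $n$-thin, and the distance between the two occurrences is the required local period.
\end{proof}

The next lemma cuts an arbitrary orbit segment into boundedly many simple pieces. Call a time interval $W$ \emph{copied} if there is a local period $j\gtrsim|W|$ of some scale $n$ that is based within distance $O(n)$ of $W$. In that case $|W|\lesssim n$.

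\begin{lemma}\label{l.pieces}
For every $x$, every time interval $W_0$ can be partitioned into $O(1)$ time intervals, each of which has length $O(1)$, or is a run, or is copied with a local period $j\le|W_0|$.
\end{lemma}

\begin{proof}
Starting from $W=W_0$, we subdivide as follows. We keep $W$ as a piece if $|W|\le16(r+1)$. We also keep it if $|W|\le32(r+1)j$, where $j$ is the period of a run removed earlier from an interval containing $W$; then $W$ is copied by Lemma~\ref{l.run}(a). Otherwise we apply Lemma~\ref{l.run}(b) with $n=\lfloor|W|/(r+1)\rfloor$. If it gives a local period larger than $n/16$, then $W$ is copied, and we keep it. If it gives a run, we extend this to a maximal run $R$ of $x$, remove the piece $R\cap W$, and continue with the at most two remaining intervals.

It suffices to bound the length of a chain $W_1\supset\dots\supset W_d$ of intervals that are actually subdivided. Let $R_i$ be the corresponding maximal runs. They are distinct, and $|R_i|\gtrsim|W_i|$. Put $n=\lfloor|W_d|/(r+1)\rfloor$. For $i<d$, the run $R_i$ has length at least $n$ and, since $W_d$ was not kept, period at most $n/16$. The last word of length $\lfloor n/2\rfloor$ in $R_i$ is special, and it determines the root. Hence $R_1,\dots,R_{d-1}$ have at most $r-1$ different roots.

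Let $u$ be one of these roots, of length $j$. The map $T^j$ translates the cell $I$ of $u$ by some $\tau\ne0$. So a maximal block of consecutive copies of $u$ consists of $N$ or $N+1$ copies, where $N=\lfloor|I|/|\tau|\rfloor$. Therefore all maximal runs with root $u$ have the same length up to a factor $2$. Two of them overlap in fewer than $j$ sites. If $R_i$ is the first run in the chain with root $u$, it follows that only $O(1)$ maximal runs with root $u$ meet $W_i$. Thus $d=O(1)$.
\end{proof}

\section{Circle-Valued Functions on the Hull}\label{s.circ}

We regard $m\in\Z^r$ as the function equal to $m_i$ on $I_i$. We write $m^{(k)}$, $k\in\Z$, for its Birkhoff sums, and $m(u)$ for its sum over the letters of a word $u$.

Let $\theta:X\to\T$ and $\psi:X\to\R$ be continuous functions with $\psi\equiv\theta\circ S-\theta\pmod1$, and let $\tth:[0,1]\to\R$ be a continuous lift of $\theta\circ\pi$. Then
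\begin{equation}\label{f.m}
m=\psi\circ\pi-\tth\circ T+\tth
\end{equation}
is integer-valued and continuous on each $I_i$, so $m\in\Z^r$. The vectors that arise in this way form a subgroup $\Lambda$ of $\Z^r$, which contains $\one=(1,\dots,1)$.

\begin{lemma}\label{l.gh}
If $m\in\Lambda$ has bounded Birkhoff sums, then $m=0$.
\end{lemma}

\begin{proof}
By \eqref{f.m}, $\psi$ has bounded Birkhoff sums on the minimal system $X$. The Gottschalk-Hedlund theorem \cite{gh} gives $\psi=g\circ S-g$ with $g$ continuous. Then $\theta-g$ is invariant modulo $1$, hence constant. So $\tth-g\circ\pi$ is constant on $[0,1]$, and \eqref{f.m} gives $m=0$.
\end{proof}

We now show that a slowly varying function on $X$ is either almost constant or produces an element of $\Lambda$.

\begin{lemma}\label{l.slow}
Let $n$ be large and $\delta=p(n)^{-\alpha}$. Suppose that $\Phi:X\to\R$ satisfies
$$
|\Phi(Sv)-\Phi(v)|\le\frac2n,\qquad |\Phi(v)-\Phi(v')|\le\max_{|k|\le n}|v(k)-v'(k)| .
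$$
Then either $\max\Phi-\min\Phi\lesssim\delta^{1/6}$, or there is a non-zero $m\in\Lambda$ such that $m(u)=0$ for the root $u$ of every run of length at least $4n$ and period at most $\delta n$.
\end{lemma}

\begin{proof}
We use the cells for the time interval $[-n,2n]$. By \eqref{f.cell}, $\Phi\circ S^l\circ\pi$ varies by $O(\delta)$ on each of them, for $0\le l\le n$. Note that $\delta\ge n^{-1/2}$. Let $e=\max\Phi-\min\Phi$, and assume $e\ge K\delta^{1/6}$ with $K$ a large constant.

Join a cell on which $\Phi\circ\pi$ is nearly maximal to one on which it is nearly minimal, and back, by simple paths. By (G), this closed path is traced by points $x_k$, $k\in\Z/N\Z$, where $N\lesssim n$. Here $Tx_k$ and $x_{k+1}$ lie in the same cell, and they are equal for all but $O(1)$ values of $k$. Put $a_k=\Phi(\pi x_k)$. Then
$$
|a_{k+i}-a_k|\lesssim i/n+\delta\quad(0\le i\le N),\qquad \sum_k|a_{k+1}-a_k|\lesssim1 .
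$$
In particular $e\lesssim1$ and $N\gtrsim en$. For some $1\le L<n$ and some $k$ we have $|a_{k+L}-a_k|\gtrsim e$, and this persists for $\gtrsim en$ consecutive values of $k$. Hence $\sum_k(a_{k+L}-a_k)^2\gtrsim e^3n$.

Let $R(l)=\sum_ka_ka_{k+l}$. The closed polygon with vertices $(a_k,a_{k+l})$ has signed area $A_l=\frac12(R(l+1)-R(l-1))$. Since $R(L+1)\le R(0)$,
$$
2\sum_{l=1}^LA_l\le R(L)-R(1)=\frac12\sum_k(a_{k+1}-a_k)^2-\frac12\sum_k(a_{k+L}-a_k)^2 .
$$
The first sum on the right is $O(1)$, whereas $e^3n$ is large. So $|A_l|\gtrsim e^3$ for some $l\le n$, which we fix. Let $w(z)$ be the winding number of this polygon around $z\in\R^2$. It is bounded in modulus both by the number of crossings of the horizontal line through $z$ and by the number of crossings of the vertical one. Since the polygon has length $O(1)$, this gives $\int w^2\lesssim1$. As $\int w=A_l$, the Cauchy-Schwarz inequality shows that $\{w\ne0\}$ has area $\gtrsim e^6$.

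Consider $Z=(\Phi,\Phi\circ S^l):X\to\R^2$. By (G), $Z(X)$ lies within $O(\delta)$ of $O(1)$ curves of length $O(1)$. Fix a large constant $K_1$. The $K_1\delta$-neighborhood of $Z(X)$ has area $O(K_1\delta)$. So if $K$ is large enough, there is a point $z$ outside this neighborhood with $w(z)\neq0$.

Let $\theta=\frac1{2\pi}\arg(Z-z)$. It changes by $O(1/(K_1\delta n))$ under $S$, and $\tth$ varies by $O(1/K_1)$ on each cell. Let $\psi$ be the small representative of $\theta\circ S-\theta$, and define $m\in\Lambda$ by \eqref{f.m}. Then
$$
\sum_km(x_k)=\sum_k\psi(\pi x_k)+\sum_k\big(\tth(x_{k+1})-\tth(Tx_k)\big)
$$
is the winding number around $z$ of the polygon with vertices $Z(\pi x_k)$. The points $T^lx_k$ and $x_{k+l}$ have the same itinerary on $[-n,n]$, so $Z(\pi x_k)=(a_k,a_{k+l})+O(\delta)$. The winding number is therefore $w(z)$, and $m\ne0$.

Finally, consider a run as in the statement, with root $u$ and period $j$. Choose $x$ so that the run contains $[-n,2n+j]$. Then $x$ and $T^jx$ lie in the same cell, and
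$$
m(u)=\sum_{0\le i<j}\psi(S^i\pi x)-\big(\tth(T^jx)-\tth(x)\big)=O(1/K_1).
$$
Since $m(u)$ is an integer, it vanishes.
\end{proof}

For the rest of the paper we fix the following data. Let $d=\min(2,\operatorname{rank}\Lambda-1)$. Choose $d$ elements of $\Lambda$ that, together with $\one$, are linearly independent. From now on $m$ denotes the $\Z^d$-valued function they form, and $\theta,\tth,\psi$ denote corresponding vector-valued functions. Adding a continuous real function $g$ to $\theta$, and $g\circ S-g$ to $\psi$, does not change $m$. By the Stone-Weierstrass theorem, we may therefore assume that $\theta$ is a Lipschitz function of finitely many coordinates. Then $\tth$ is $\alpha$-H\"older.

The \emph{speed} of a run with root $u$ and period $j$ is $m(u)/j\in\Q^d$.

\section{Approximation of the Potentials by a Periodic Sequence}\label{s.per}

Throughout this section $t$ is large, some point has a run of length $t$, and $b=p(t)$. Choose $y$ such that $[-t,0)$ is a run of $y$ with period $b$; we call it the \emph{reference run}. Let $U$ be the $b$-periodic sequence that agrees with $V_y$ on $[-b,0)$. By \eqref{f.strong},
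\begin{equation}\label{f.ref}
|V_y(k)-U(k)|\lesssim b^{-\alpha}\qquad(-t\le k<0).
\end{equation}
Our aim is to compare all windows of all potentials with windows of $U$, up to an error
$$
\eta=p(b)^{-c}.
$$

Estimates will be carried from $y$ to other points by \emph{sweeps}. At each stage of a sweep there is a current point $x$ and a \emph{history} $[-\ell,0)$. Initially $x=y$ and $\ell=t$. Put $\ell_*=4(r+1)t$. Two kinds of step are allowed.
\begin{itemize}
\item An \emph{advance} replaces $x$ by $T^ix$ with $0<i\le t/4$, and $\ell$ by $\min(\ell+i,\ell_*)$.
\item A \emph{jump}, allowed once $\ell=\ell_*$, replaces $x$ by a point with the same itinerary on the history.
\end{itemize}
By (G), every point is the final point of a sweep with $O(1)$ steps. By \eqref{f.cell}, a jump changes the potential on the history by $O(b^{-\alpha})$.

Before each advance there is a local period $j_0$ of scale $t$, based in the history, with $b\le j_0\le\ell/4$. Indeed, if $\ell<\ell_*$ we take the period of the reference run, and otherwise we use Lemma~\ref{l.run}(b). We call $j_0$ the \emph{coarse period}. We carry out an advance by splitting $[0,i)$ as in Lemma~\ref{l.pieces} and adjoining the pieces to the history one at a time, from left to right. A sweep thus consists of $O(1)$ jumps and $O(1)$ adjunctions of a piece.

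The first estimate concerns windows that are not too long. It holds for every $\alpha$.

\begin{prop}\label{p.short}
If $n$ is large and $n\le t/8$, then every window of length $n$ of every $V_x$ is close to a window of $U$, with an error
$$
O\Big(\frac{n}{bt^\alpha}+p(n)^{-\alpha}\Big).
$$
\end{prop}

\begin{proof}
Call this error $E$; note that $t^{-\alpha}\le b^{-\alpha}\le p(n)^{-\alpha}$. We show that the assertion holds, at each stage of a sweep, for the windows contained in the history. This is true initially by \eqref{f.ref}, and a jump adds $O(E)$. Let $W$ be the next piece. It suffices to show that the window of length $n$ ending at $k\in W$ is $O(E)$-close to a window contained in the history.

If $k$ is among the first $n$ sites of $W$, we move the window back by the coarse period at most $n/b+1$ times. By \eqref{f.defect}, each move costs $O(t^{-\alpha})$. This settles the case $|W|\le n$, so let $|W|>n$.

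If $W$ is copied, we move the window back $O(1)$ times by its local period, at a cost of $O(n^{-\alpha})$.

If $W$ is a run with period $j$, then $j\ge p(n)$. We move the window back by the largest multiple of $j$ that keeps it inside $W$. This costs $O(j^{-\alpha})$ by \eqref{f.strong}. One more move by $j$ costs $O(|W|^{-\alpha})$ by \eqref{f.defect}. The window then ends in the history or among the first $n$ sites of $W$, and these cases have been treated.
\end{proof}

For the rest of the section we assume $\alpha>\alpha_*$, which is equivalent to $\beta^2<\alpha$. Fix $\kappa>0$ so small that
\begin{equation}\label{f.kappa}
\beta(\beta+\kappa)<\alpha-\kappa,\qquad(1+\alpha)(\beta+\kappa)<1 .
\end{equation}
We also assume $b\le t^{\beta+\kappa}$, since otherwise Proposition~\ref{p.short} will be enough. Put
$$
n_1=\lfloor bt^{\alpha-\kappa}/8\rfloor\le t/8 .
$$
Then $n_1\gtrsim b^{1/(\beta+\kappa)}$. From \eqref{f.kappa} and $\beta\ge1/2$ we obtain
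\begin{equation}\label{f.key}
b^\beta\le t^{-c}\,t^{\alpha-\kappa},\qquad b^\beta\lesssim b^{-c}\,n_1^{\alpha-\kappa},\qquad n_1b^{-\alpha}\gtrsim t^c\,b .
\end{equation}

Suppose that $d\ge1$. Let $s$ be the speed of the reference run, and let $q$ be the least positive integer with $qs\in\Z^d$. The period of every run with speed $s$ is a multiple of $q$; in particular, so is $b$. We measure the deviation of an orbit from the speed $s$ by
$$
Y_x(k)=\frac1b\sum_{i=0}^{b-1}\Psi_x(k-i)-ks,\qquad\text{where }\ \Psi_x(k)=m^{(k)}(x)+\tth(T^kx).
$$

\begin{lemma}\label{l.Y}
Let $W$ be a run of $x$ with root $u$, period $j$ and $|W|\ge b$, and put $\xi=m(u)-js$.

{\rm (a)} $Y_x(k+j)-Y_x(k)=\xi+O(|W|^{-\alpha})$ for $k$ within distance $O(|W|)$ of $W$.

{\rm (b)} $Y_x(k+ij)-Y_x(k)=i\xi+O(j^{-\alpha})$ if $i\ge0$ and $[k-b,k+ij]\subset W$.

{\rm (c)} Suppose that a window of $V_x$, on any time interval $I$ with $|I|\le t/2$, is $\varepsilon$-close to a window of $U$, where $\varepsilon$ is small. Then $Y_x$ varies by $O(\varepsilon+b^{-\alpha})$ on the sites of $I$ at distance at least $2b$ from its ends.
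\end{lemma}

\begin{proof}
By \eqref{f.m}, $\Psi_x(k)$ is the sum of $\tth(x)$ and a Birkhoff sum of $\psi$, so it is continuous in $x$. On an interval where the itinerary between times $0$ and $k$ is constant, it differs from $\tth(T^kx)$ by a constant. The proof of Lemma~\ref{l.thin} therefore applies to it. If $W$ begins at $0$, we obtain
$$
\Psi_x(k+j)-\Psi_x(k)-m(u)=\Psi_{T^jx}(k)-\Psi_x(k)=O(|W|^{-\alpha}),
$$
and (a) follows by averaging.

For $k,k+ij\in W$ we have $\Psi_x(k+ij)-\Psi_x(k)=i\,m(u)+O(j^{-\alpha})$ by \eqref{f.strong}, and this gives (b). For the reference run, it shows that $\Psi_y(k)-ks$ is $b$-periodic up to $O(b^{-\alpha})$. So $Y_y$ varies by $O(b^{-\alpha})$ on $[b-t,0)$.

In (c), there is by \eqref{f.ref} an integer $a$ with $I+a\subset[-t,0)$ such that $V_x(k)=V_y(k+a)+O(\varepsilon+b^{-\alpha})$ on $I$. Let $k\in I$ be at distance at least $b$ from the ends. Since $\theta$ is Lipschitz in finitely many coordinates, $\Psi_x(k)-\Psi_y(k+a)$ is within $O(\varepsilon+b^{-\alpha})$ of an integer vector. Its increments in $k$ are differences of values of $\psi$ at nearby points of $X$, so they are small. Hence the integer vector does not depend on $k$, and (c) follows by averaging.
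\end{proof}

The next proposition contains the arithmetic constraints. It says that the denominator $q$ accounts for a large part of the period of $U$, and that for $d=2$ the multiples of $s$ are well separated.

\begin{prop}\label{p.arith}
Suppose that $d\ge1$.

{\rm (a)} There is a positive multiple $P$ of $q$ with $P\lesssim b^\beta q$ such that $|U(k+iP)-U(k)|\lesssim\eta$ for all $i,k\in\Z$.

{\rm (b)} If $d=2$, then every non-zero vector in $\Z^2+\Z s$ has length $\gtrsim b^{-\beta}$.
\end{prop}

\begin{proof}
Let $n_*$ be the least integer $n\ge16$ with $n\ge n_1p(n)^{-\alpha}$. Since $p(n)\le b$ for $n\le t$, we have $n_1b^{-\alpha}\le n_*\le n_1$. Thus $n_*/b$ is large, by \eqref{f.key}. Put $\varepsilon=n_*/n_1$ and $j=p(n_*-1)$. Then $p(b)\le j\le b$, and some point has a run $W_*$ of length $n_*-1$ and period $j$. The choice of $n_*$ gives
\begin{equation}\label{f.eps}
b^{-\alpha}\le p(n_*)^{-\alpha}\le\varepsilon\lesssim j^{-\alpha}.
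\end{equation}
By Proposition~\ref{p.short}, every window of length $n_*$ is $O(\varepsilon)$-close to a window of $U$. By Lemma~\ref{l.Y}(c), every $Y_x$ varies by $O(\varepsilon)$ on every time interval of length $O(n_*)$.

We first claim that
\begin{equation}\label{f.dual}
\lambda\in\Z^d\setminus\{0\},\quad\lambda\cdot s\in\Z\qquad\Longrightarrow\qquad|\lambda|\gtrsim1/\varepsilon .
\end{equation}
Let $\Gamma$ be a simple cycle in $G_{n_*}$, and trace it as in (G), using the cells for $[-n_*,0)$. We have the identity
$$
m^{(k)}(x)-ks=Y_x(k)-Y_{T^kx}(0),
$$
and $x\mapsto Y_x(0)$ varies by $O(p(n_*)^{-\alpha})=O(\varepsilon)$ on each cell. Adding the identity over the $O(1)$ orbit segments, we see that the sum of $m-s$ along $\Gamma$ is $O(\varepsilon)$. Now $m'=\lambda\cdot m-(\lambda\cdot s)\one$ is a non-zero element of $\Lambda$, and its sum along $\Gamma$ is an integer of size $O(|\lambda|\varepsilon)$. If $|\lambda|\varepsilon$ were small enough, this sum would vanish for every simple cycle. Every path decomposes into simple cycles and one simple path, so $m'$ would have bounded Birkhoff sums. This contradicts Lemma~\ref{l.gh} and proves \eqref{f.dual}.

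Taking $\lambda$ to be $q$ times a coordinate vector, we get $q\gtrsim1/\varepsilon$. If $d=2$ and $0\ne\xi\in\Z^2+\Z s$, then we may take for $\lambda$ the rotation of $q\xi$ by a right angle. Thus
\begin{equation}\label{f.sep}
q|\xi|\gtrsim1/\varepsilon\qquad(d=2,\ \ 0\ne\xi\in\Z^2+\Z s).
\end{equation}

If $d=1$ and $q\ge b^\alpha$, then $P=b$ proves the proposition. In all other cases we show that $W_*$ has speed $s$. Let $u$ be its root and $\xi=m(u)-js$. Lemma~\ref{l.Y}(b), with $ij$ comparable to $n_*$, and \eqref{f.eps} give
$$
|\xi|\lesssim\frac j{n_*}\,(\varepsilon+j^{-\alpha})\lesssim\frac{b^\beta}{n_*} .
$$
Suppose that $\xi\ne0$. If $d=1$ and $q<b^\alpha$, then $q|\xi|\ge1$ yields $n_*\lesssim qb^\beta\le b$, which is false. If $d=2$, then \eqref{f.sep} yields $n_1=n_*/\varepsilon\lesssim qb^\beta\le b\cdot b^\beta$. This means $t^{\alpha-\kappa}\lesssim b^\beta$, contrary to \eqref{f.key}. So $\xi=0$, and $q$ divides $j$.

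For $d=2$, we now have $1/\varepsilon\gtrsim j^\alpha\ge q^\alpha$. By \eqref{f.sep}, every non-zero vector in $\Z^2+\Z s$ has length $\gtrsim q^{-\beta}\ge b^{-\beta}$. This is (b).

For (a), take $P=j$. Then $P/q\lesssim j\varepsilon\lesssim b^\beta$. The window of the potential on $W_*$ is $O(\varepsilon)$-close to a window of $U$. Using \eqref{f.strong} and the $b$-periodicity of $U$, we find
$$
|U(k+ij)-U(k)|\lesssim j^{-\alpha}\qquad(k\in\Z,\ \ 0\le ij\le n_*/2).
$$
Every multiple of $j$ is congruent modulo $b$ to a non-negative one below
$$
\operatorname{lcm}(b,j)\le bj/q\lesssim bj\varepsilon\lesssim n_*\,jt^{\kappa-\alpha}.
$$
Such a multiple is a sum of $O(1+jt^{\kappa-\alpha})$ multiples of $j$ of size at most $n_*/2$. Hence, for all $i$ and $k$,
$$
|U(k+ij)-U(k)|\lesssim j^{-\alpha}+j^\beta t^{\kappa-\alpha}\lesssim\eta ,
$$
by \eqref{f.key} and $p(b)\le j\le b$.
\end{proof}

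We can now treat windows of full length. The value $d=0$ is allowed again.

\begin{prop}\label{p.long}
Every window of length $t$ of every $V_x$ is $O(\eta)$-close to a window of $U$.
\end{prop}

\begin{proof}
We show that, at each stage of a sweep, $V_x$ is within $O(\eta)$ of a single translate of $U$ on the whole history. This holds initially and is preserved by jumps. Suppose that $|V_x-U|\le\delta\lesssim\eta$ on the history, where $U$ has been translated suitably, and let $W$ be the next piece. There are only $O(1)$ pieces, so it suffices to prove that $|V_x-U|\lesssim\eta$ on $W$.

Let $j$ be a local period of scale $n\gtrsim|W|+b$, based within $O(n)$ of $W$, and suppose that the history is longer than $|W|+j+b$. For $k\in W$, take the least $i$ for which $k-ij$ lies in the history. Take $k'\equiv k\pmod b$ among the last $b$ sites of the history. Then $k'-ij$ lies in the history too, and \eqref{f.defect} gives
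$$
|V_x(k)-V_x(k-ij)|\lesssim in^{-\alpha}
$$
and
$$
|U(k)-U(k-ij)|=|U(k')-U(k'-ij)|\le2\delta+O(in^{-\alpha}).
$$
Consequently,
\begin{equation}\label{f.copy}
|V_x-U|\le3\delta+O\big((1+|W|/j)\,n^{-\alpha}\big)\quad\text{on }W.
\end{equation}
The last term is $O(\eta)$ in the following cases.
\begin{itemize}
\item If $|W|\le n_1$, we use the coarse period and get $O(t^{-\kappa})$.
\item If $|W|>n_1$ and $W$ is copied, we get $O(n_1^{-\alpha})$.
\item If $|W|>n_1$ and $W$ is a run with period $j>|W|^{\beta+\kappa}$, we get $O(n_1^{-\kappa})$.
\end{itemize}
There remains the case of a run $W$ with root $u$, length $N>n_1$ and period $j\le N^{\beta+\kappa}$. Note that $j\ge p(N)\ge p(b)$.

\smallskip
\noindent\textit{Case 1: $d\ge1$ and $W$ has speed $s$.} Let $J=\operatorname{lcm}(P,j)$, with $P$ from Proposition~\ref{p.arith}(a). Since $q$ divides both $P$ and $j$, we have $J/j\lesssim b^\beta$. By \eqref{f.key}, $J\lesssim N\,b^\beta N^{\kappa-\alpha}$ is smaller than $N$. Given $k\in W$, subtract a multiple of $J$ to reach one of the first $J$ sites of $W$. This changes $V_x$ by $O(j^{-\alpha})$, by \eqref{f.strong}. Subtract $J$ once more to reach the history. By \eqref{f.defect} and \eqref{f.key}, this changes $V_x$ by $O(b^\beta N^{-\alpha})=O(\eta)$. Since $P$ divides $J$, the total change of $U$ is $O(\eta)$. Hence $|V_x(k)-U(k)|\lesssim\eta$.

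\smallskip
\noindent\textit{Case 2: $d=2$.} We show that we are in Case~1. Let $\xi=m(u)-js$. Apply Lemma~\ref{l.Y}(c) to the last $N$ sites of the history. It shows that $Y_x$ varies by $O(1)$ on a time interval of length $N/2$ within distance $N$ of $W$. Adding $\lfloor N/(4j)\rfloor$ instances of Lemma~\ref{l.Y}(a), we obtain
$$
|\xi|\lesssim N^{-\alpha}+j/N\lesssim n_1^{\kappa-\alpha}\lesssim b^{-c}\,b^{-\beta}.
$$
By Proposition~\ref{p.arith}(b), $\xi=0$.

\smallskip
\noindent\textit{Case 3: $d=0$, or $d=1$ and $W$ does not have speed $s$.} Here $\Lambda$ is spanned over $\Q$ by $\one$, or by $\one$ and $m$. So no non-zero element of $\Lambda$ vanishes both on $u$ and on the root of the reference run.

Let $n=2\lfloor N/8\rfloor$. For $v\in X$, let $\chi(v)$ be the minimum of $1$ and the distance from the window of $v$ on $[-n/2,n/2]$ to the set of windows of $U$. Put
$$
\Phi(v)=\min_{l\in\Z}\big(\chi(S^lv)+2|l|/n\big).
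$$
Only $|l|\le n/2$ matters, so $\Phi$ satisfies the hypotheses of Lemma~\ref{l.slow}. Both $W$ and the reference run have length at least $4n$ and period $O(N^{\beta+\kappa})$. Since $p(n)\le b\lesssim N^{\beta+\kappa}$, we have $np(n)^{-\alpha}\gtrsim N^{1-\alpha(\beta+\kappa)}$. By \eqref{f.kappa}, this exceeds both periods. The second alternative of Lemma~\ref{l.slow} is therefore impossible, and
$$
\max\Phi-\min\Phi\lesssim p(n)^{-\alpha/6}\lesssim\eta .
$$
By \eqref{f.ref}, $\min\Phi\lesssim b^{-\alpha}$. So $\Phi\lesssim\eta$ everywhere. The minimizing $l$ then satisfies $|l|\le n/4$, and it follows that every window of length $n/2$ of every potential is $O(\eta)$-close to a window of $U$.

Cover $W$ by $O(1)$ such windows, each overlapping the history or the preceding window in at least $b$ sites. Two translates of $U$ that are close on $b$ consecutive sites are equally close everywhere. Hence $|V_x-U|\lesssim\eta$ on $W$.
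\end{proof}

\section{Quasi-Periodicity of the Potentials}\label{s.end}

\begin{lemma}\label{l.final}
Assume \eqref{f.cont} and the hypotheses on $T$ and $\alpha$ of either Theorem~\ref{t.main} or Theorem~\ref{t.dioph}. For every large $t$ there is an integer $1\le h\le32r\,p(t)$ such that
\begin{equation}\label{f.final}
\rho(ih)\lesssim p(p(t))^{-c}\qquad\text{whenever } 0\le ih\le32rt .
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that there is no run of length $t$. Then $p(t)=\lfloor t/16\rfloor$, and the cell of every word of length $t$ is $t$-thin. By Lemma~\ref{l.run}(b), some point $y$ has a local period $h\in(t/16,rt]$ of scale $t$ based at $0$. Join $y$ to an arbitrary $x$ by a simple path in $G_t$. By (G) and Lemma~\ref{l.thin}, there is $0\le a\le rt$ with $V_x(k)=V_y(k+a)+O(t^{-\alpha})$ for $0\le k\le rt$. Now \eqref{f.defect} gives $\rho(h)\lesssim t^{-\alpha}$, and \eqref{f.final} follows by subadditivity.

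Otherwise take $h=b=p(t)$. We claim that every window of length $\lfloor t/8\rfloor$ is $O(p(b)^{-c})$-close to a window of the $b$-periodic sequence $U$. If $b>t^{\beta+\kappa}$ for a fixed $\kappa>0$, this follows from Proposition~\ref{p.short}. In the setting of Theorem~\ref{t.main}, the remaining case is Proposition~\ref{p.long}.

In the setting of Theorem~\ref{t.dioph}, the remaining case does not occur. Let $u$ be the root of the reference run, and let $T^b$ translate the cell of $u$ by $\tau$. The points of this cell that are not in the cell of $uu$ form an interval of length $|\tau|\le16/t$, which is a union of cells of words of length $2b$. Thus $b^{-\gamma}\lesssim1/t$. Choosing $\kappa$ with $\beta+\kappa<1/\gamma$, we get $b>t^{\beta+\kappa}$ for large $t$.

The claim gives $\rho(ib)\lesssim p(b)^{-c}$ for $0\le ib<\lfloor t/8\rfloor$. Since $b\le t/16$, subadditivity extends this to \eqref{f.final}.
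\end{proof}

\begin{proof}[Proof of Theorems~\ref{t.main} and \ref{t.dioph}]
By Lemma~\ref{l.final}, every integer in $[0,32rt]$ is within $\rho$-distance $O(p(p(t))^{-c})$ of an integer in $[0,32r\,p(t)]$. Fix a large $t_*$. Given $n\ge0$, choose $t_0\ge n$, put $t_{i+1}=p(t_i)$, and apply this statement for as long as $t_i>t_*$. The errors $t_{i+2}^{-c}$ increase geometrically, and the last one is at most $p(p(t_*))^{-c}$. So $n$ is within $\rho$-distance $O(p(p(t_*))^{-c})$ of the finite set $[0,32rt_*]\cap\Z$. Since $t_*$ is arbitrary and $\rho$ is even, $\Z$ is totally bounded, and the potentials are almost periodic.

It follows that $X$ is a compact abelian group on which $S$ acts as translation by an element $\nu$ that generates a dense subgroup. For a character $\theta:X\to\T$, take $\psi$ to be a constant real lift of $\theta(\nu)$. Then \eqref{f.m} defines a homomorphism from the dual group of $X$ to $\Z^r/\Z\one$. If $\theta$ is in the kernel, we can choose the lift so that $\psi=\tth\circ T-\tth$. This constant has bounded Birkhoff sums, so it is zero. Thus $\theta(\nu)=0$, and $\theta$ is trivial. The dual group is therefore free abelian of finite rank $k$, and $X=\T^k$. We take $\phi=\pi$ and let $F$ be evaluation at the site $0$.

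Finally, let $\alpha$ denote the original H\"older exponent of $f$. Approximate the identity map $X\to\T^k$ uniformly by a Lipschitz function of finitely many coordinates of $\R^\Z$. A good approximation is homotopic to the identity, hence surjective. Composing it with $\pi$, we obtain an $\alpha$-H\"older map from $[0,1]$ onto $\T^k$. Such a map increases Hausdorff dimension by at most the factor $1/\alpha$, so $k\le1/\alpha$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c.wm}]
Suppose that $\ac(H_x)\ne\emptyset$. Since $f$ is not constant, neither is $\phi$. If $\phi_i$ is a non-constant coordinate of $\phi$, then the exponential of $2\pi\sqrt{-1}\,\phi_i$ is a non-constant continuous eigenfunction of $T$. The same argument applies in the setting of Theorem~\ref{t.dioph}.
\end{proof}

\noindent\textit{Remarks.} (i) The proof gives a statement that does not mention operators. If $T$ satisfies the Keane condition and \eqref{f.cont} holds with $\alpha>\alpha_*$, then the topological factor of $T$ generated by $f$ is a translation of a torus of dimension at most two.
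\\[1mm]
(ii) The following heuristic is the reason why we expect $\alpha_*$ to be optimal. Consider two neighboring runs of length $t$, with periods of order $b$ and different speeds in $\Q^2$. Their discrepancy per period is at least of order $b^{-\beta}$, as in Proposition~\ref{p.arith}(b), and H\"older continuity bounds it by $t^{-\alpha}$. It accumulates to a drift of order one only if $(t/b)\,t^{-\alpha}\gtrsim1$. The two requirements $t^\alpha\lesssim b^\beta$ and $b\lesssim t^\beta$ are compatible for large $t$ exactly when $\alpha\le\beta^2$, that is, when $\alpha\le\alpha_*$. Turning this into a counterexample would require an interval exchange that realizes such pairs of runs at infinitely many scales while keeping some absolutely continuous spectrum. We have not carried out such a construction.

\end{document}
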